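\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\p{\partial}
\def\b{\bar}
\def\mb{\mathbb}
\def\mc{\mathcal}
\def\ii{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Positivity of Schur forms for $m$-positive vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the curvature condition that governs the positivity of each Schur form. If the largest part of a partition $\lambda$ is $m$, then the Schur form $P_\lambda$ of an $m$-positive or dual $m$-positive vector bundle is strongly positive. Conversely, a bundle $E$ is dual $m$-non-negative if and only if $P_\lambda$ is non-negative for all quotients of pullbacks of $E\oplus\mc O^{N}$. It follows that Griffiths' positivity conjecture holds for a Schur form exactly when it is a signed Segre form, and that it holds in a given dimension exactly when that dimension is at most three. We also answer a question of X.~Wan in the negative. Finally, we show that weak positivity fails for almost all partitions, even among quotients of $m$-positive bundles with $m$ arbitrarily large.
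\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be an $n$-dimensional complex manifold, and let $(E,h^E)\to X$ be a Hermitian holomorphic vector bundle of rank $r$ with Chern curvature $R^E$. Its Chern forms are the coefficients in
\[
 \det\Big(\mathrm{Id}_E+t\frac{\ii}{2\pi}R^E\Big)=\sum_{i=0}^r c_i(E,h^E)\,t^i .
\]
We write $\Lambda(k,r)$ for the set of partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_k\geq0)$ of $k\geq1$ with $\lambda_1\leq r$. The Schur form of $\lambda$ is the real $(k,k)$-form
\[
 P_\lambda(c(E,h^E))=\det\big(c_{\lambda_i-i+j}(E,h^E)\big)_{1\leq i,j\leq k}.
\]
The partition $(k,0,\dots,0)$ gives the Chern form $c_k$, and $(1,\dots,1)$ gives the signed Segre form $(-1)^ks_k$.

Schur classes of ample bundles are numerically positive, by Bloch--Gieseker \cite{BG} and Fulton--Lazarsfeld \cite{FL}. Griffiths \cite[Page 247]{Gri} expected a pointwise statement for positively curved bundles. For $(k,k)$-forms there are three notions of positivity (Definition \ref{def:forms}), with
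\[
 \text{strongly positive}\ \Longrightarrow\ \text{positive}\ \Longrightarrow\ \text{weakly positive}.
\]
The original conjecture uses the middle one; see \cite{Fag} and \cite[Section 1.1]{Du}.

\begin{conjecture}[Griffiths]\label{conj}
If $(E,h^E)$ is Griffiths positive, then $P_\lambda(c(E,h^E))$ is positive for all $k\leq n$ and $\lambda\in\Lambda(k,r)$.
\end{conjecture}

The following weaker form is the one studied in \cite{Fin,Wan}.

\begin{question}\label{ques}
Are the Schur forms of a Griffiths positive bundle weakly positive?
\end{question}

For Griffiths positive bundles, Guler \cite{Gul} proved that the signed Segre forms are positive, and Diverio--Fagioli \cite{DF} obtained further positive combinations of Schur forms from flag bundles. Weak positivity is known for $c_2$ by Griffiths \cite[Page 249]{Gri} (see also \cite{Fag}) and for $c_3$ by Wan \cite{Wan3}. In the other direction, Du \cite{Du} recently found Griffiths positive bundles of every rank $r\geq9$ whose top Chern form is negative at a point.

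More is known under stronger hypotheses. Bott--Chern \cite{BC} and Li \cite{Li} treated a class of bundles that Finski \cite{Fin} identified with the dual Nakano non-negative ones. Finski \cite[Theorem 1.1]{Fin} proved that all Schur forms of a Nakano positive or dual Nakano positive bundle are positive. Wan \cite{Wan} introduced strongly decomposable positivity of type I and of type II, and obtained weak positivity for the first and positivity for the second. He asked in \cite[Remark 1.5]{Wan} whether positivity also holds for type I.

These results do not say how much curvature positivity a given Schur form needs. We answer this in terms of Demailly's $m$-positivity \cite{Dem}, which requires the Nakano form to be positive on tensors of rank at most $m$ (Definition \ref{def:m}). The case $m=1$ is Griffiths positivity, and the case $m\geq\min(n,r)$ is Nakano positivity. The answer depends on $\lambda$ only through its largest part.

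\begin{theorem}\label{thm:A}
Let $\lambda\in\Lambda(k,r)$ with $k\leq n$ and $\lambda_1\leq m$. If $(E,h^E)$ is $m$-positive or dual $m$-positive, then $P_\lambda(c(E,h^E))$ is strongly positive. If $(E,h^E)$ is $m$-non-negative or dual $m$-non-negative, then $P_\lambda(c(E,h^E))$ is strongly non-negative.
\end{theorem}

For $m=1$ this recovers Guler's theorem. For $m=r$ it gives Finski's theorem with a stronger conclusion. The proof writes $P_\lambda$ as an average of products of principal minors of the curvature, of sizes $\lambda_1,\lambda_2,\dots$.

Griffiths formulated numerical positivity for all quotients of all restrictions of $E$. When positivity of forms is tested on quotients in the same spirit, Theorem \ref{thm:A} has a converse, valid for each single bundle and each single partition.

\begin{theorem}\label{thm:B}
Let $\lambda$ be a partition of $k$, put $m=\lambda_1$, and fix an integer $s\geq m$. For a Hermitian holomorphic vector bundle $(E,h^E)$ over $X$, the following are equivalent.
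\begin{enumerate}
\item[(a)] $(E,h^E)$ is dual $m$-non-negative.
\item[(b)] For every holomorphic map $f:Y\to X$, every $N\geq0$ and every quotient bundle $Q$ of $f^*E\oplus\mc O_Y^{N}$, the form $P_\lambda(c(Q,h^Q))$ is strongly non-negative.
\item[(c)] The form $P_\lambda(c(Q,h^Q))$ is non-negative when $Q$ is the tautological quotient of rank $s$ on the Grassmann bundle of $E\oplus\mc O_X^{s+k}$.
\end{enumerate}
Here trivial bundles carry the standard metric, and $h^Q$ is the quotient metric.
\end{theorem}

Taking $\lambda=(r)$, we see that dual Nakano non-negativity is \emph{equivalent} to the non-negativity of the Chern forms of all such quotients. This is a converse to the theorem of Bott and Chern. The two theorems also decide Conjecture \ref{conj} for every partition, and separately for every dimension.

\begin{corollary}\label{cor:C}
Let $\lambda\in\Lambda(k,r)$.
\begin{enumerate}
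\item If $\lambda_1>m$, then for some $n$ the bundle $\mc O_{\mb P^n}(1)^{\oplus r}$ has an $m$-positive metric, and also a dual $m$-positive metric, for which $P_\lambda$ is not non-negative. Hence, in each rank $r$, Conjecture \ref{conj} holds for $\lambda$ in all dimensions if and only if $\lambda=(1,\dots,1)$.
\item If $\lambda_1\geq2$, then there is a strongly decomposably positive bundle of type I and rank $r$ for which $P_\lambda$ is not non-negative.
\item Conjecture \ref{conj} holds for all bundles over all $n$-dimensional manifolds if and only if $n\leq3$. For $n\geq4$ it fails for $c_2$ of a metric on $\mc O_{\mb P^n}(1)^{\oplus2}$.
\end{enumerate}
\end{corollary}

Part (2) answers Wan's question. The affirmative half of (3) uses \cite{Wan3}.

We turn to Question \ref{ques}. On a Grassmann bundle of a Nakano positive bundle, the tautological quotient is strongly decomposably non-negative of type I, which is the setting of \cite[Theorem 1.2]{Wan}. Our last result shows that the Nakano hypothesis there cannot be relaxed to $m$-positivity for any fixed $m$. Say that $\lambda$ \emph{has a gap of size $g$} if $\lambda_i-\lambda_{i+1}\geq g$ for some $i$, where $\lambda_{k+1}=0$.

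\begin{theorem}\label{thm:D}
For every $m\geq1$ there is an integer $g(m)$, with $g(1)=9$, such that the following holds. If a partition $\lambda$ of $k$ has a gap of size $g(m)$, then there is an $m$-positive bundle over $\mb P^k$ with a Grassmann bundle on which $P_\lambda(c(Q,h^Q))$ is not weakly non-negative, $Q$ being the tautological quotient.

Moreover, if $\lambda$ has a gap of size $9$, then $\mc O_{\mb P^k}(1)^{\oplus(k+9)}$ has a Griffiths positive metric for which $P_\lambda$ is negative at a point.
\end{theorem}

If $p(k)$ is the number of partitions of $k$, then $p(k-g)$ of them satisfy $\lambda_1-\lambda_2\geq g$, and $p(k-g)/p(k)\to1$ by the Hardy--Ramanujan formula. So, when the rank is allowed to grow, Question \ref{ques} has a negative answer for almost all partitions. The block structure of the example behind Theorem \ref{thm:D} is Du's \cite{Du}. What we add is an $m$-positive variant of its main block, and a closed formula for the top Chern form in every size.

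\begin{remark}
Our classification is complete for positivity and strong positivity, but not for weak positivity. We do not determine the least rank in which a top Chern form can be negative. We also do not know whether the Schur forms of a $2$-positive bundle itself, as opposed to those of its quotients, are always weakly positive.
\end{remark}

The paper is arranged as follows. Section \ref{sec:m} introduces $m$-positivity and two constructions of metrics, and Section \ref{sec:forms} collects what we need about positive forms. Theorem \ref{thm:A} is proved in Section \ref{sec:pos}. Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:crit}, and Theorem \ref{thm:D} in Section \ref{sec:weak}.

\section{$m$-positive vector bundles}\label{sec:m}

This section fixes our conventions for curvature and reduces the later arguments to linear algebra at one point.

\subsection{Curvature matrices}

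Let $T$ be a complex vector space with linear coordinates $z^\alpha$, and put $\omega=\ii\sum_\alpha dz^\alpha\wedge d\b z^\alpha$. A \emph{curvature matrix} of size $r$ on $T$ is a matrix $\Theta=(\Theta_{ij})_{1\leq i,j\leq r}$ with
\[
 \Theta_{ij}=\ii\sum_{\alpha,\beta}\Theta_{ij\alpha\beta}\,dz^\alpha\wedge d\b z^\beta,
 \qquad \overline{\Theta_{ij\alpha\beta}}=\Theta_{ji\beta\alpha}.
\]
It defines a Hermitian form on $\mb C^r\otimes T$ by
\[
 H_\Theta(u)=\sum\Theta_{ij\alpha\beta}\,u^{i\alpha}\overline{u^{j\beta}}.
\]
The rank of $u$ is the rank of the matrix $(u^{i\alpha})$.

At a point $x\in X$, let $\Theta(E)$ be the matrix of the endomorphism $\frac{\ii}{2\pi}R^E$ in a unitary frame. It is a curvature matrix on $T=T^{1,0}_xX$.

For a complex matrix $M$, let $P_\lambda(M)$ be the invariant polynomial obtained by taking $c_i$ to be the coefficient of $t^i$ in $\det(I+tM)$. Forms of even degree commute, so we may substitute $\Theta$ for $M$. Then
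\begin{equation}\label{transpose}
 P_\lambda(c(E,h^E))=P_\lambda(\Theta(E)),\qquad P_\lambda(\Theta^\top)=P_\lambda(\Theta).
\end{equation}

\subsection{$m$-positivity}

\begin{definition}\label{def:m}
A curvature matrix $\Theta$ is $m$-positive (resp. $m$-non-negative) if $H_\Theta(u)>0$ (resp. $\geq0$) for all non-zero $u$ of rank at most $m$.

The bundle $(E,h^E)$ is $m$-positive if the matrix $\Theta(E)^\top$ is $m$-positive at every point. It is dual $m$-positive if the matrix $\Theta(E)$ is $m$-positive at every point. The non-negative versions are defined in the same way.
\end{definition}

The first notion for bundles is Demailly's \cite{Dem}, and the second says that $E^*$ is $m$-negative in his sense. For $m=1$ both are Griffiths positivity. For $m\geq\min(n,r)$ they are Nakano and dual Nakano positivity. Following \cite{Wan}, we call $(E,h^E)$ \emph{strongly decomposably positive of type I} if each tangent space splits as $U\oplus V$ so that the curvature is Nakano positive on $U$, is dual Nakano positive on $V$, and has no mixed terms.

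The form $H_\Theta$ is non-negative on all of $\mb C^r\otimes T$ if and only if
\begin{equation}\label{gram}
 \Theta_{ij}=\ii\sum_p a_{ip}\wedge\b a_{jp}
\end{equation}
for some $(1,0)$-forms $a_{ip}$. In this case we say that $\Theta$ is \emph{of Gram type}. For a constant matrix $G$ with $r$ rows we have
\begin{equation}\label{compress}
 H_{G^*\Theta G}(w)=H_\Theta(\b Gw),
\end{equation}
and the rank of $\b Gw$ is at most that of $w$. This gives the following lemma.

\begin{lemma}\label{lem:basic}
The class of $m$-non-negative curvature matrices is stable under sums, block sums, linear pullbacks and the maps $\Theta\mapsto G^*\Theta G$. If $\Theta$ is $m$-non-negative and $G$ has at most $m$ columns, then $G^*\Theta G$ is of Gram type.
\end{lemma}

The $m$-positive matrices form an open convex cone, because the unit tensors of rank at most $m$ form a compact set. If $\Theta$ is $m$-non-negative, then $\Theta+\delta\omega I$ is $m$-positive for all $\delta>0$.

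\subsection{Quotient bundles}

Let $Q$ be a quotient of rank $s$ of a Hermitian bundle $F$ of rank $s+q$. At a given point, let $V$ be a $(s+q)\times s$ matrix whose columns are an orthonormal basis of the orthogonal complement of the kernel. Then
\begin{equation}\label{quot}
 \Theta(Q)=V^*\Theta(F)V+\frac{\ii}{2\pi}\,C\wedge\b C^\top,
\end{equation}
where the $s\times q$ matrix $C$ of $(1,0)$-forms is the second fundamental form of the kernel \cite[Chapter I, Section 6]{Kob}. The last term is of Gram type.

\begin{lemma}\label{lem:grass}
Let $Q$ be the tautological quotient of rank $s$ on the Grassmann bundle of $F\to X$. Let $y$ be a point over $x\in X$, with $V$ as above. Then the tangent space at $y$ splits as $T^{1,0}_xX\oplus\mathrm M_{s\times q}(\mb C)$, with coordinates $\zeta_{ip}$ on the second summand, in such a way that
\[
 \Theta(Q)_{ij}=(V^*\Theta(F)V)_{ij}+\ii\sum_{p=1}^q d\zeta_{ip}\wedge d\b\zeta_{jp}.
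\]
\end{lemma}

\begin{proof}
Choose a holomorphic frame of $F$ near $x$ in which the metric is $I+O(|z|^2)$ and whose last $q$ vectors span the kernel defined by $y$. Nearby kernels are graphs of $s\times q$ matrices $\zeta$, and $(z,\zeta)$ are coordinates centred at $y$. The connection matrix of $F$ vanishes at $x$, so $C=d\zeta$ at $y$. Now use \eqref{quot} and rescale $\zeta$.
\end{proof}

\subsection{Prescribing the curvature at a point}

For $m=1$ the next lemma is \cite[Proposition 3.2]{Du}, and we use the same cutoff.

\begin{lemma}\label{lem:glue}
Let $\Theta$ be an $m$-positive curvature matrix of size $r$ on $\mb C^n$. Then $\mc O_{\mb P^n}(1)^{\oplus r}$ has a dual $m$-positive metric with curvature matrix $\Theta$ at the origin of the standard chart. It also has an $m$-positive metric with curvature matrix $\Theta^\top$ there.
\end{lemma}

\begin{proof}
We prove the first statement; the second is proved in the same way. The Fubini--Study metric $h_0=(1+|z|^2)^{-1}I$ is dual $m$-positive. Let $\Theta_0$ be its curvature matrix at $0$. Choose a Hermitian matrix $\varphi(z)$, with entries linear in the products $z^\alpha\b z^\beta$, such that $h_0+\varphi$ has curvature matrix $\Theta$ at $0$.

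Let $\chi_0:\mb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ put
\[
 \chi(z)=\chi_0\big(\log|z|/\log\delta\big),\qquad h=h_0+\chi\varphi .
\]
Then $h=h_0$ for $|z|\geq\delta$, and $h=h_0+\varphi$ for $|z|\leq\delta^2$. For $j=1,2$, the derivatives of $\chi$ of order $j$ are $O(|z|^{-j}/|\log\delta|)$. Hence on $|z|\leq\delta$ the curvature matrix of $h$ is $(1-\chi)\Theta_0+\chi\Theta+o(1)$, uniformly as $\delta\to0$. The segment from $\Theta_0$ to $\Theta$ is a compact subset of the open cone of $m$-positive matrices, so a small $\delta$ works.
\end{proof}

\section{Positivity notions for differential forms}\label{sec:forms}

A general reference for this section is \cite{HK}. A real $(k,k)$-form $u=(\ii)^{k^2}\sum u_{IJ}\,dz^I\wedge d\b z^J$ on $T$ determines a Hermitian form on $\Lambda^kT$, namely
\[
 \widehat u(\tau)=\sum u_{IJ}\,\tau^I\overline{\tau^J}.
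\]
For $(1,0)$-forms $\alpha_l,\beta_l$, the product $\prod_{l=1}^k\ii\,\alpha_l\wedge\b\beta_l$ contributes to $\widehat u(\tau)$ the number
\[
 (\alpha_1\wedge\dots\wedge\alpha_k)(\tau)\cdot\overline{(\beta_1\wedge\dots\wedge\beta_k)(\tau)}.
\]

\begin{definition}\label{def:forms}
The form $u$ is
\begin{itemize}
\item weakly non-negative (resp. weakly positive) if $\widehat u(\tau)\geq0$ (resp. $>0$) for all non-zero decomposable $\tau$;
\item non-negative (resp. positive) if the same holds for all non-zero $\tau\in\Lambda^kT$;
\item strongly non-negative if it is a sum of forms $\prod_{l=1}^k\ii\,\alpha_l\wedge\b\alpha_l$, and strongly positive if $u-\varepsilon\omega^k$ is strongly non-negative for some $\varepsilon>0$.
\end{itemize}
On a manifold these conditions are imposed at each point.
\end{definition}

The three classes of non-negative forms are closed convex cones. They coincide when $k$ is $1$, $\dim T-1$ or $\dim T$. A product of strongly non-negative forms is strongly non-negative. The product of a weakly positive form with a positive $(1,1)$-form is weakly positive, as long as the degree does not exceed $\dim T$.

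We will use the following consequence of Wick's formula twice. The symbol $\mb E$ denotes expectation.

\begin{lemma}\label{lem:wick}
Let $a_{ip},b_{ip}$, $1\leq i\leq l$, be elements of degree one in a complex exterior algebra. Let $g_p$ be independent standard complex Gaussian variables. Then
\[
 \det\Big(\sum_pa_{ip}\wedge b_{jp}\Big)_{1\leq i,j\leq l}
 =\mb E\prod_{i=1}^l\Big(\sum_pg_pa_{ip}\Big)\wedge\Big(\sum_p\b g_pb_{ip}\Big).
\]
In particular, the determinant of a curvature matrix of Gram type is strongly non-negative.
\end{lemma}

\begin{proof}
Expand the right side and use
\[
 \mb E\big[g_{p_1}\cdots g_{p_l}\b g_{q_1}\cdots\b g_{q_l}\big]=\sum_{\sigma\in S_l}\prod_i\delta_{p_i,q_{\sigma(i)}}.
\]
In the term indexed by $\sigma$, permute the factors $b$ so that $b_{\sigma(i)p_i}$ follows $a_{ip_i}$. This produces the sign of $\sigma$, and the sum is the determinant. For a matrix \eqref{gram}, take $b_{ip}=\b a_{ip}$. The determinant is then an average of strongly non-negative forms.
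\end{proof}

\section{Strong positivity of Schur forms}\label{sec:pos}

In this section we express a Schur form through principal minors of the curvature and deduce Theorem \ref{thm:A}.

\subsection{An integral formula}

Let $\lambda\in\Lambda(k,r)$ and let $\lambda'$ be the conjugate partition, which has $\lambda_1$ non-zero parts. By the dual Jacobi--Trudi identity, $P_\lambda$ is the character of the irreducible polynomial representation $\pi$ of $\mathrm{GL}_r(\mb C)$ with highest weight $\lambda'$; see \cite[Section 6.1 and Appendix A]{FH}. In particular $P_\lambda(I_r)=\dim\pi>0$.

Let $\Delta_j(M)$ be the upper left $j\times j$ minor of $M$, with $\Delta_0=1$. The following is the classical integral formula for spherical polynomials; compare \cite[Chapter XI]{FK}.

\begin{proposition}\label{prop:int}
With $dU$ the Haar probability measure, every curvature matrix $\Theta$ of size $r$ satisfies
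\begin{equation}\label{int}
 P_\lambda(\Theta)=P_\lambda(I_r)\int_{\mathrm U(r)}\prod_{i=1}^k\Delta_{\lambda_i}(U^*\Theta U)\,dU .
\end{equation}
\end{proposition}

\begin{proof}
The unit vector
\[
 v=\bigotimes_i\,(e_1\wedge\dots\wedge e_{\lambda_i})\in\bigotimes_i\Lambda^{\lambda_i}\mb C^r
\]
is a highest weight vector of weight $\lambda'$, so it generates a copy of $\pi$. For a complex matrix $M$ we have $\langle\pi(M)v,v\rangle=\prod_i\Delta_{\lambda_i}(M)$. By Schur's lemma, the average of $\pi(U^*MU)$ over $\mathrm U(r)$ is the scalar $P_\lambda(M)/\dim\pi$. This proves \eqref{int} for complex matrices. It is an identity between polynomials in the entries, so it also holds for matrices of forms of even degree.
\end{proof}

\subsection{Positivity of Schur forms}

Assume that $\lambda_1\leq m$ and that $\Theta=\Theta'+\varepsilon\omega I$, where $\varepsilon\geq0$ and $\Theta'$ is $m$-non-negative. Fix $U\in\mathrm U(r)$ and $j\leq m$. By Lemma \ref{lem:basic}, every principal submatrix $(U^*\Theta'U)_S$ with $S\subset\{1,\dots,j\}$ is of Gram type. We have
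\[
 \Delta_j(U^*\Theta U)=\sum_{S\subset\{1,\dots,j\}}(\varepsilon\omega)^{j-|S|}\wedge\det(U^*\Theta'U)_S .
\]
By Lemma \ref{lem:wick}, this is $(\varepsilon\omega)^j$ plus a strongly non-negative form. Multiplying these expressions for $j=\lambda_1,\dots,\lambda_k$ and integrating, we obtain the following.

\begin{theorem}\label{thm:point}
If $\lambda_1\leq m$, $\varepsilon\geq0$ and $\Theta-\varepsilon\omega I$ is $m$-non-negative, then
\[
 P_\lambda(\Theta)-P_\lambda(I_r)\,\varepsilon^k\omega^k
\]
is strongly non-negative.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{transpose} we may apply Theorem \ref{thm:point} at each point to either $\Theta(E)$ or $\Theta(E)^\top$. In the positive case we can take $\varepsilon>0$.
\end{proof}

\begin{remark}
For block sums the Littlewood--Richardson rule gives
\begin{equation}\label{LR}
 P_\lambda(\Theta_0\oplus\Theta_1)=\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,P_\mu(\Theta_0)\wedge P_\nu(\Theta_1),
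\end{equation}
where $c^\lambda_{\mu\nu}\geq0$ and only $\mu,\nu\subset\lambda$ occur; see \cite[Section 5]{Wan}. So Theorem \ref{thm:A} extends to bundles whose curvature splits at each point into an $m$-positive block and a dual $m$-positive block. In particular, the Schur forms of Wan's bundles of type II are strongly positive.
\end{remark}

\section{A criterion of dual $m$-positivity}\label{sec:crit}

In this section we show that $P_\lambda$ detects every failure of $\lambda_1$-non-negativity. The idea is related to the detection of entanglement by $m$-positive maps \cite{TH}. The relevant tensors here are highest weight vectors.

\subsection{Highest weight vectors}

Fix a partition $\lambda$ of $k$ and $s\geq m=\lambda_1$. Put $\kappa=\lambda'$, regarded as a weight of $\mathrm{GL}_s(\mb C)$, and let $\epsilon_1,\dots,\epsilon_s$ be the standard weights. Since $\kappa$ has exactly $m$ non-zero parts, $\kappa-\epsilon_m$ is a partition of $k-1$.

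Choose an irreducible subrepresentation $S\subset(\mb C^s)^{\otimes(k-1)}$ with highest weight $\kappa-\epsilon_m$. By Pieri's rule, the highest weight vectors of weight $\kappa$ in $\mb C^s\otimes S$ form a line. Let
\[
 \psi_0=\sum_{i=1}^se_i\otimes v_i,\qquad v_i\in S,
\]
be a unit vector in this line.

\begin{lemma}\label{lem:hw}
The vectors $v_1,\dots,v_m$ are non-zero and mutually orthogonal, and $v_i=0$ for $i>m$.
\end{lemma}

\begin{proof}
The vector $v_i$ has weight $\kappa-\epsilon_i$, which gives the orthogonality. The raising operators $E_{j,j+1}$ annihilate $\psi_0$. Comparing the coefficients of the $e_i$, we get
\[
 E_{j,j+1}v_j=-v_{j+1},\qquad E_{j,j+1}v_i=0\quad(i\neq j).
\]
Let $l$ be the largest index with $v_l\neq0$. These equations show that $v_l$ is a highest weight vector of $S$. Hence $\kappa-\epsilon_l=\kappa-\epsilon_m$, that is, $l=m$. The first equation then shows that $v_j\neq0$ for all $j<m$.
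\end{proof}

\subsection{The criterion}

Let $\Theta$ be a curvature matrix of size $s$ on a vector space $T_1$. For $2\leq p\leq k$, let $T_p=\mb C^s$ with coordinates $\zeta_{1p},\dots,\zeta_{sp}$. Put
\[
 (Z_p)_{ij}=\ii\,d\zeta_{ip}\wedge d\b\zeta_{jp},\qquad Z=Z_2+\dots+Z_k,\qquad
 D_\varepsilon=\diag(\varepsilon,\varepsilon^2,\dots,\varepsilon^s).
\]

\begin{proposition}\label{prop:detect}
Suppose that $H_\Theta(w)<0$ for some $w$ with $w^{i\alpha}=0$ for all $i>m$. Then for all small $\varepsilon>0$, the form $P_\lambda(D_\varepsilon\Theta D_\varepsilon+Z)$ on $T_1\oplus\dots\oplus T_k$ is not non-negative.
\end{proposition}

\begin{proof}
The linear change of coordinates $\zeta\mapsto D_\varepsilon\zeta$ replaces $Z$ by $D_\varepsilon ZD_\varepsilon$ and does not affect non-negativity. So it suffices to treat $P_\lambda(D_\varepsilon(\Theta+Z)D_\varepsilon)$.

\emph{The leading term.} Let $\mc W\subset(\mb C^s)^{\otimes k}$ be the isotypic component of highest weight $\kappa$, and let $d$ be its multiplicity. For a complex matrix $M$,
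\[
 P_\lambda(M)=\frac1d\sum_\psi\langle M^{\otimes k}\psi,\psi\rangle ,
\]
where $\psi$ runs through an orthonormal basis of weight vectors of $\mc W$. On a vector of weight $\mu$, the matrix $D_\varepsilon$ acts by $\varepsilon^{n(\mu)}$, where $n(\mu)=\sum_ii\mu_i$. Every weight $\mu\neq\kappa$ of $\mc W$ is $\kappa$ minus a sum of positive roots, so $n(\mu)>n(\kappa)$. Let $\mc W_0\subset\mc W$ be the space of weight $\kappa$. It consists of all highest weight vectors of weight $\kappa$ in $(\mb C^s)^{\otimes k}$, and it is stable under $S_k$. Then
\[
 P_\lambda(D_\varepsilon MD_\varepsilon)=\frac{\varepsilon^{2n(\kappa)}}d\big(f(M)+O(\varepsilon^2)\big),
 \qquad f(M)=\sum_{\psi}\langle M^{\otimes k}\psi,\psi\rangle,
\]
where $\psi$ now runs through any orthonormal basis of $\mc W_0$. It is therefore enough to find a $k$-vector on which the Hermitian form of $u=f(\Theta+Z)$ is negative.

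\emph{The test vector.} Let $\tau=(\tau^{\alpha I})$, $I=(i_2,\dots,i_k)$, lie in the subspace $T_1\otimes T_2\otimes\dots\otimes T_k$ of $\Lambda^k(T_1\oplus\dots\oplus T_k)$. In the expansion of $f(\Theta+Z_2+\dots+Z_k)$, only the terms containing each of $\Theta,Z_2,\dots,Z_k$ exactly once contribute to $\widehat u(\tau)$. There are $k!$ such terms, and they are equal because $\mc W_0$ is stable under $S_k$. Therefore
\begin{equation}\label{test}
 \widehat u(\tau)=k!\sum_\psi H_\Theta(w_\psi),\qquad
 w_\psi^{i\alpha}=\sum_I\overline{\psi_{iI}}\,\tau^{\alpha I}.
\end{equation}

The orthogonal projection onto $\mb C^s\otimes S$ commutes with $\mathrm{GL}_s(\mb C)$, so it maps $\mc W_0$ into $\mb C\psi_0$. We may thus choose the basis of $\mc W_0$ to consist of $\psi_0$ and of vectors orthogonal to $\mb C^s\otimes S$. Using Lemma \ref{lem:hw}, define
\[
 \tau^{\alpha I}=\sum_{l=1}^m w^{l\alpha}\,\frac{(v_l)_I}{|v_l|^2}.
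\]
Then $w_{\psi_0}=w$, and $w_\psi=0$ for the other basis vectors. By \eqref{test}, $\widehat u(\tau)=k!\,H_\Theta(w)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (a). By Lemma \ref{lem:basic} and \eqref{quot}, every bundle $Q$ as in (b) is dual $m$-non-negative. If its rank is less than $m$, then its Schur form $P_\lambda$ vanishes. Otherwise Theorem \ref{thm:point} applies. So (a) implies (b), and (b) clearly implies (c).

Suppose that (a) fails at $x$. Then $H_{\Theta(E)}(u)<0$ for some $u$ of rank at most $m$. Write $u=\b Gw$, where $G$ is an $r\times s$ matrix and $w^{i\alpha}=0$ for $i>m$. By \eqref{compress}, the matrix $\Theta=G^*\Theta(E)G$ satisfies the hypothesis of Proposition \ref{prop:detect}. For small $\varepsilon$, the matrix $G_\varepsilon=GD_\varepsilon$ has norm less than one. The columns of
\[
 V=\begin{pmatrix}G_\varepsilon\\ (I_s-G_\varepsilon^*G_\varepsilon)^{1/2}\\0\end{pmatrix}
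\]
are then orthonormal in $E_x\oplus\mb C^s\oplus\mb C^k$, so they define a point $y$ of the Grassmann bundle in (c).

Apply Lemma \ref{lem:grass} at $y$, with $q=r+k$, and restrict to the subspace on which only $k-1$ columns of $\zeta$ are allowed to be non-zero. There $\Theta(Q)$ becomes $D_\varepsilon\Theta D_\varepsilon+Z$. Restrictions of non-negative forms are non-negative, so Proposition \ref{prop:detect} shows that (c) fails.
\end{proof}

\subsection{Griffiths' conjecture}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) On $\mb C^{m+1}$ consider the curvature matrix of size $m+1$ with entries $m\omega\delta_{ij}-\ii\,dz^i\wedge d\b z^j$. Its Hermitian form is $m|u|^2-|\tr u|^2$. This is non-negative if $u$ has rank at most $m$, since then $|\tr u|\leq\sqrt m\,|u|$. It is negative for $u=I_{m+1}$.

Extend this matrix by zeros to a matrix $\Theta$ of size $r$. Since $\lambda_1\geq m+1$, Proposition \ref{prop:detect} applies to $\Theta$ and $\lambda$, with $s=r$. It gives an $m$-non-negative matrix $D_\varepsilon\Theta D_\varepsilon+Z$ whose Schur form $P_\lambda$ is not non-negative. This remains true after adding $\delta\omega I$ with $\delta>0$ small. Now apply Lemma \ref{lem:glue} and \eqref{transpose}. The last assertion of (1) follows by taking $m=1$ here and in Theorem \ref{thm:A}.

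(2) On $\mb C^2$ let $\Theta_{ij}=\ii\,dz^j\wedge d\b z^i+\frac12\omega\delta_{ij}$, $1\leq i,j\leq2$. The matrix $\Theta^\top$ is $2$-positive, while $H_\Theta(u)=-\frac12|u|^2$ for skew-symmetric $u$. By Lemma \ref{lem:glue}, there is a Nakano positive bundle $E$ over $\mb P^2$ which is not dual $2$-non-negative. By Theorem \ref{thm:B} with $s=r$, the form $P_\lambda(c(Q,h^Q))$ fails to be non-negative at some point $y$ of a Grassmann bundle. The map $E\to Q$ is non-zero at $y$, since otherwise $\Theta(Q)$ would be of Gram type there.

At each point near $y$, Lemma \ref{lem:grass} writes $\Theta(Q)$ as the sum of a horizontal and a vertical matrix. The first is Nakano non-negative and the second is dual Nakano non-negative. Their traces are positive $(1,1)$-forms on the horizontal and the vertical space respectively. On a small neighbourhood of $y$, replace $h^Q$ by $(\det h^Q)^\delta h^Q$, where the determinant is taken in a holomorphic frame. This adds $\delta\,(\tr\Theta(Q))I$ to the curvature matrix. For $\delta>0$ the new metric is strongly decomposably positive of type I. For small $\delta$ its Schur form is still not non-negative at $y$.

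(3) Let $n\leq3$, so that positivity and weak positivity agree. Let $\Theta$ be $1$-positive. Each principal submatrix of $U^*\Theta U$ is $1$-positive, hence is the curvature matrix of a Griffiths positive bundle at a point. So $\Delta_1(U^*\Theta U)$ is positive. The minors $\Delta_2(U^*\Theta U)$ and $\Delta_3(U^*\Theta U)$ are weakly positive, by \cite[Page 249]{Gri} and \cite{Wan3} respectively. A partition of $k\leq3$ has at most one part greater than one. Hence the integrand in \eqref{int} is weakly positive, and so is $P_\lambda(\Theta)$.

Let $n\geq4$, and let $x_1,x_2,y_1,y_2$ be four of the coordinates on $\mb C^n$. The $2\times2$ matrix
\[
 \Theta_{ij}=\ii\,(dx_i\wedge d\b x_j+dy_j\wedge d\b y_i)
\]
is $1$-non-negative. On $\tau=\p_{x_1}\wedge\p_{y_1}+\p_{x_2}\wedge\p_{y_2}$, the Hermitian form of $\Theta_{11}\wedge\Theta_{22}$ takes the value $0$, and that of $\Theta_{12}\wedge\Theta_{21}$ takes the value $2$. So $\det\Theta$ is not non-negative. Add $\delta\omega I$ and apply Lemma \ref{lem:glue}.
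\end{proof}

\section{Failure of weak positivity}\label{sec:weak}

In this section we prove Theorem \ref{thm:D}. We first construct a negative top Chern form, and then pass to other partitions.

\subsection{A negative top Chern form}

To shorten formulas, in this subsection we write $x_i$ for $dx_i$, and we omit wedge signs and the factor $\ii$ in curvature matrices. Fix $N\geq1$ and take coordinates $(x,y,w)$ on $\mb C^N\times\mb C^N\times\mb C^N$. Put
\[
 z=(x,y),\qquad \omega(z)=\sum_{\alpha=1}^{2N}z_\alpha\b z_\alpha,\qquad
 J=\begin{pmatrix}0&I_N\\-I_N&0\end{pmatrix}.
\]
Define a curvature matrix of size $2N$ by
\[
 \Gamma_{ij}=\omega(z)\delta_{ij}-\frac1m\,z_i\b z_j-(Jz)_j(J\b z)_i .
\]
For $m=1$ it corresponds to the positive map of Breuer \cite{Bre} and Hall \cite{Hall}.

\begin{lemma}\label{lem:gamma}
The matrix $\Gamma$ is $m$-non-negative.
\end{lemma}

\begin{proof}
The map $u\mapsto u^\sharp=Ju^\top J^{-1}$ is a unitary involution of $\mathrm M_{2N}(\mb C)$, and it preserves rank and trace. We have
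\[
 H_\Gamma(u)=|u|^2-\frac1m|\tr u|^2+\langle u^\sharp,u\rangle
 =\frac12|u+u^\sharp|^2-\frac1m|\tr u|^2 .
\]
If $u$ has rank at most $m$, then $u+u^\sharp$ has rank at most $2m$ and trace $2\tr u$. Hence $4|\tr u|^2\leq2m|u+u^\sharp|^2$.
\end{proof}

Following the pattern of \cite[Section 2]{Du}, define a curvature matrix of size $3N$ on $\mb C^{3N}$ by
\begin{equation}\label{example}
 \Xi=\begin{pmatrix}\Gamma+B&0\\0&A\end{pmatrix},\quad
 B=\begin{pmatrix}(w_i\b w_j)&0\\0&(w_j\b w_i)\end{pmatrix},\quad
 A_{ij}=x_i\b x_j+y_j\b y_i .
\end{equation}
The terms $\Gamma$, $w_i\b w_j$ and $x_i\b x_j$ together form an $m$-non-negative matrix. The remaining terms form the transpose of a matrix of Gram type. Write
\[
 \det\Xi=F_N\prod_{i=1}^Nx_i\b x_i\,y_i\b y_i\,w_i\b w_i .
\]

\begin{proposition}\label{prop:formula}
Let $(a,b)$ and $(a',b')$ be independent and uniformly distributed on the unit sphere of $\mb C^2$, and put
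\[
 \theta=\frac1m\,|aa'+\b b\b b'|^2+|ab'+\b a'\b b|^2 .
\]
Then
\begin{equation}\label{formula}
 F_N=N!\,((N+1)!)^2\sum_{j=0}^N(-1)^j\,\mb E[\theta^j].
\end{equation}
\end{proposition}

\begin{proof}
Adjoin to the exterior algebra a pair of new generators for each row of $\Xi$. We call them $s_i,\b s_i$, then $t_i,\b t_i$, then $f_i,\b f_i$, where $1\leq i\leq N$. Put $e=(s,t)$. The symbol $\int$ denotes the coefficient of the product of all pairs $\xi\b\xi$ of generators in use, and $\xi\cdot\eta=\sum_i\xi_i\eta_i$.

For any square matrix $M$ of size $l$ with even entries and any new generators $\eta_i,\b\eta_i$,
\begin{equation}\label{detid}
 \frac1{l!}\Big(\sum_{i,j}\eta_i\b\eta_jM_{ij}\Big)^l=\Big(\prod_i\eta_i\b\eta_i\Big)\det M .
\end{equation}
So $F_N=\int\Psi^{3N}/(3N)!$, where
\[
 \Psi=\Psi_\Gamma+\sum_{i,j}f_i\b f_jA_{ij}+\sum_{i,j}w_i\b w_jA'_{ij},
 \qquad A'_{ij}=s_i\b s_j+t_j\b t_i,
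\]
and
\[
 \Psi_\Gamma=\omega(z)\omega(e)+\frac1m(e\cdot z)(\b e\cdot\b z)-(\b e\cdot Jz)(e\cdot J\b z).
\]
The generators $f$ occur only in the second term of $\Psi$, and the generators $w$ only in the third. Applying \eqref{detid} to these two terms gives
\begin{equation}\label{step1}
 F_N=\int\det A\,\det A'\;\frac{\Psi_\Gamma^N}{N!}.
\end{equation}

\emph{Removing the two determinants.} We have $A_{ij}=x_i\b x_j-\b y_iy_j$. Apply Lemma \ref{lem:wick} and pass to polar coordinates. Since $\mb E(|g_1|^2+|g_2|^2)^N=(N+1)!$, we get
\[
 \det A=(N+1)!\;\mb E\prod_{i=1}^N\xi_i\tilde\xi_i,\qquad
 \xi=ax+b\b y,\quad\tilde\xi=\b a\b x-\b by .
\]
For fixed $(a,b)$, complete $\xi,\tilde\xi$ to a system of generators $\xi,\tilde\xi,u,\b u$ by
\[
 x=\b a\xi-bu,\quad \b y=\b b\xi+au,\quad \b x=a\tilde\xi-\b b\b u,\quad y=-b\tilde\xi-\b a\b u .
\]
A direct check gives $x_i\b x_i+y_i\b y_i=\xi_i\tilde\xi_i+u_i\b u_i$. Squaring this identity shows that the substitution preserves $\int$. The factor $\prod_i\xi_i\tilde\xi_i$ allows us to set $\xi=\tilde\xi=0$ in $\Psi_\Gamma$. We treat $\det A'$ in the same way, with $(a',b')$ and new generators $v,\b v$. Thus in $\Psi_\Gamma$ we may substitute
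\begin{align*}
 x&=-bu,& \b y&=au,& \b x&=-\b b\b u,& y&=-\b a\b u,\\
 s&=-b'v,& \b t&=a'v,& \b s&=-\b b'\b v,& t&=-\b a'\b v .
\end{align*}
Put $\sigma=v\cdot u$ and $\b\sigma=\b v\cdot\b u$. Then $\omega(z)$ and $\omega(e)$ become $\omega(u)$ and $\omega(v)$, and
\begin{align*}
 e\cdot z&=bb'\sigma+\b a\b a'\b\sigma,& \b e\cdot\b z&=aa'\sigma+\b b\b b'\b\sigma,\\
 \b e\cdot Jz&=a'b\,\sigma+\b a\b b'\b\sigma,& e\cdot J\b z&=-ab'\sigma-\b a'\b b\,\b\sigma .
\end{align*}
So $\Psi_\Gamma$ becomes $\omega(u)\omega(v)+L(\sigma,\b\sigma)$, where $L$ is a quadratic form in two commuting variables with $L(1,1)=\theta$.

\emph{The remaining integral.} Replacing $(a,b)$ by $e^{\ii\phi}(a,b)$ preserves the distribution. It has the same effect on $L$ as replacing $(\sigma,\b\sigma)$ by $(e^{\ii\phi}\sigma,e^{-\ii\phi}\b\sigma)$. Therefore only the middle coefficient of $L^j$ has non-zero expectation, and
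\[
 \mb E\big[L(\sigma,\b\sigma)^j\big]=\mb E[\theta^j]\,(\sigma\b\sigma)^j .
\]
Next, expand each power below as a sum over subsets of $\{1,\dots,N\}$. A term survives only if $\sigma^j$ and $\b\sigma^j$ use the same subset and both powers of $\omega$ use its complement. Since $v_iu_i\b v_i\b u_i=-v_i\b v_iu_i\b u_i$, this gives
\[
 \int(\sigma\b\sigma)^j\big(\omega(u)\omega(v)\big)^{N-j}
 =(-1)^j\binom Nj\big(j!\,(N-j)!\big)^2 .
\]
Inserting these formulas into \eqref{step1}, we find
\[
 F_N=\frac{((N+1)!)^2}{N!}\sum_{j=0}^N(-1)^j\binom Nj^2\big(j!\,(N-j)!\big)^2\,\mb E[\theta^j],
\]
which is \eqref{formula}.
\end{proof}

\begin{corollary}\label{cor:neg}
For every $m$ we have $F_N<0$ for all sufficiently large odd $N$. If $m=1$, then $F_3<0$.
\end{corollary}

\begin{proof}
For odd $N$, the sum in \eqref{formula} equals $\mb E\big[(1-\theta^{N+1})/(1+\theta)\big]$. The function $\theta$ is continuous and non-negative. It takes the value $1+1/m$ at $a=b=a'=b'=1/\sqrt2$, so it exceeds $1$ on a set of positive measure. Hence the expectation tends to $-\infty$ as $N\to\infty$ through odd values.

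For $m=1$ we have $\theta=1+4\,\mathrm{Re}(aba'b')$, and $\mb E|ab|^2=1/6$. The first three moments of $\theta$ are therefore $1$, $11/9$ and $5/3$. Thus $F_3=6\cdot24^2\cdot(-4/9)=-1536$.
\end{proof}

The value $-1536$ agrees with the one found by a different method in \cite[Theorem 2.3]{Du}.

\subsection{Weak positivity of Schur forms}

Call a curvature matrix \emph{$m$-admissible} if it equals $\Theta'+\Theta''$, where $(\Theta')^\top$ is $m$-non-negative and $\Theta''$ is of Gram type. Choose $N$ with $F_N<0$, taking $N=3$ if $m=1$, and put $g=g(m)=3N$. By the remark following \eqref{example}, the matrix $\Theta_0=\Xi^\top$ is $m$-admissible. It has size $g$, it is defined on $\mb C^g$, and $c_g(\Theta_0)$ is a negative volume form.

\begin{proposition}\label{prop:gap}
If a partition $\lambda$ of $k$ has a gap of size $g$, then there is an $m$-admissible matrix $\Theta$ of size $k+g$ on $\mb C^k$ such that $P_\lambda(\Theta)$ is a negative volume form.
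\end{proposition}

\begin{proof}
Choose $i$ with $\lambda_i-\lambda_{i+1}\geq g$, and let $\nu$ be the partition obtained by subtracting $g$ from $\lambda_i$. The skew diagram $\lambda/\nu$ is a single row. So $c^\lambda_{\mu\nu}$ equals $1$ for $\mu=(g)$ and equals $0$ for all other $\mu$.

Let $Q_0$ be the tautological quotient on the Grassmannian of $k$-dimensional quotients of $\mb C^{2k}$. By Giambelli's formula and the duality of Schubert classes \cite[Section 9.4]{Ful}, there is a Schubert variety $\Omega$ of dimension $k-g$ with
\[
 \int_\Omega P_\rho(c(Q_0,h^{Q_0}))=\delta_{\rho\nu}\qquad\text{for all partitions $\rho$ of $k-g$}.
\]
The curvature of $Q_0$ is of Gram type, so all these forms are non-negative by Theorem \ref{thm:point}. Consequently, on the smooth locus of $\Omega$, the forms $P_\rho$ with $\rho\neq\nu$ vanish identically, and $P_\nu$ is positive at some point. Let $\Theta_1$ be the restriction of $\Theta(Q_0)$ to the tangent space $\mb C^{k-g}$ of $\Omega$ at such a point. (If $k=g$, then $\Omega$ is a point and $\Theta_1=0$.)

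The block sum $\Theta=\Theta_0\oplus\Theta_1$ on $\mb C^g\oplus\mb C^{k-g}$ is $m$-admissible. For degree reasons, only terms with $|\mu|=g$ contribute to \eqref{LR}. Hence $P_\lambda(\Theta)=c_g(\Theta_0)\wedge P_\nu(\Theta_1)$, which is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $\Theta=\Theta'+\Theta''$ from Proposition \ref{prop:gap}, put $s=k+g$, and write $\Theta''_{ij}=\ii\sum_{p=1}^qa_{ip}\wedge\b a_{jp}$. Choose $\delta>0$ so small that $P_\lambda(\Theta+\delta\omega I)$ is still negative.

By Lemma \ref{lem:glue}, the bundle $F=\mc O_{\mb P^k}(1)^{\oplus(s+q)}$ has an $m$-positive metric whose curvature matrix at the origin is $(\Theta'\oplus0_q)+\delta\omega I$. Apply Lemma \ref{lem:grass} at the point of the Grassmann bundle given by the first $s$ basis vectors. The equations $\zeta_{ip}=a_{ip}$ define a $k$-dimensional subspace of the tangent space, namely the graph of a linear map $\mb C^k\to\mathrm M_{s\times q}(\mb C)$. On this subspace $\Theta(Q)$ restricts to $\Theta+\delta\omega I$. So $P_\lambda(c(Q,h^Q))$ is not weakly non-negative.

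For $m=1$ we have $g=9$, and a $1$-admissible matrix is $1$-non-negative. Applying Lemma \ref{lem:glue} directly to $\Theta+\delta\omega I$ proves the last assertion.
\end{proof}

\begin{thebibliography}{Wan26}

\bibitem[BC65]{BC}
R.~Bott and S.~S. Chern.
\newblock Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections.
\newblock {\em Acta Math.}, 114:71--112, 1965.

\bibitem[BG71]{BG}
S.~Bloch and D.~Gieseker.
\newblock The positivity of the Chern classes of an ample vector bundle.
\newblock {\em Invent. Math.}, 12:112--117, 1971.

\bibitem[Bre06]{Bre}
H.-P. Breuer.
\newblock Optimal entanglement criterion for mixed quantum states.
\newblock {\em Phys. Rev. Lett.}, 97:080501, 2006.

\bibitem[Dem82]{Dem}
J.-P. Demailly.
\newblock Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete.
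\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 15:457--511, 1982.

\bibitem[DF22]{DF}
S.~Diverio and F.~Fagioli.
\newblock Pointwise universal Gysin formulae and applications towards Griffiths' conjecture.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 23:1597--1624, 2022.

\bibitem[Du26]{Du}
Y.-H. Du.
\newblock Griffiths positivity does not imply positivity of the top Chern form.
\newblock arXiv:2610.05931, 2026.

\bibitem[Fag22]{Fag}
F.~Fagioli.
\newblock A note on Griffiths' conjecture about the positivity of Chern--Weil forms.
\newblock {\em Differential Geom. Appl.}, 81, 2022.

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris.
\newblock {\em Representation theory}.
\newblock Springer, New York, 1991.

\bibitem[Fin22]{Fin}
S.~Finski.
\newblock On characteristic forms of positive vector bundles, mixed discriminants, and pushforward identities.
\newblock {\em J. London Math. Soc. (2)}, 106:1539--1579, 2022.

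\bibitem[FK94]{FK}
J.~Faraut and A.~Kor\'anyi.
\newblock {\em Analysis on symmetric cones}.
\newblock Oxford University Press, 1994.

\bibitem[FL83]{FL}
W.~Fulton and R.~Lazarsfeld.
\newblock Positive polynomials for ample vector bundles.
\newblock {\em Ann. of Math. (2)}, 118:35--60, 1983.

\bibitem[Ful97]{Ful}
W.~Fulton.
\newblock {\em Young tableaux}.
\newblock Cambridge University Press, 1997.

\bibitem[Gri69]{Gri}
P.~A. Griffiths.
\newblock Hermitian differential geometry, Chern classes, and positive vector bundles.
\newblock In {\em Global Analysis}, pages 185--251. Princeton University Press, 1969.

\bibitem[Gul12]{Gul}
D.~Guler.
\newblock On Segre forms of positive vector bundles.
\newblock {\em Canad. Math. Bull.}, 55:108--113, 2012.

\bibitem[Hal06]{Hall}
W.~Hall.
\newblock A new criterion for indecomposability of positive maps.
\newblock {\em J. Phys. A}, 39:14119--14131, 2006.

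\bibitem[HK74]{HK}
R.~Harvey and A.~Knapp.
\newblock Positive $(p,p)$ forms, Wirtinger's inequality, and currents.
\newblock In {\em Value distribution theory, Part A}, pages 43--62. Dekker, New York, 1974.

\bibitem[Kob87]{Kob}
S.~Kobayashi.
\newblock {\em Differential geometry of complex vector bundles}.
\newblock Princeton University Press, 1987.

\bibitem[Li21]{Li}
P.~Li.
\newblock Nonnegative Hermitian vector bundles and Chern numbers.
\newblock {\em Math. Ann.}, 380:21--41, 2021.

\bibitem[TH00]{TH}
B.~M. Terhal and P.~Horodecki.
\newblock Schmidt number for density matrices.
\newblock {\em Phys. Rev. A}, 61:040301, 2000.

\bibitem[Wan23]{Wan}
X.~Wan.
\newblock Positivity of Schur forms for strongly decomposably positive vector bundles.
\newblock arXiv:2301.03950, 2023.

\bibitem[Wan26]{Wan3}
X.~Wan.
\newblock Positivity of the third Chern form for Griffiths positive vector bundles.
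\newblock arXiv:2601.10424, 2026.

\end{thebibliography}

\end{document}
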